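\documentclass[reqno,12pt]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{defi}[theo]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Rho}{\mathrm{P}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\p}{\partial}
\newcommand{\ov}{\overline}

\begin{document}
\title[A direct proof of para--$c$--projective compactness]
{A direct proof of para--$c$--projective compactness for the Einstein
metrics of projective structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Dunajski, Gover and Waterhouse that the
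neutral signature Einstein metric associated with a projective structure admits
a para--$c$--projective compactification. We write down the compactifying
connection in a frame adapted to the para--complex structure, and its
coefficients are visibly smooth at infinity. The contact, para--CR and conformal
structures on the boundary are read off from the dual coframe.
\end{abstract}

\maketitle

\section{Introduction}

A non--compact (pseudo)--Riemannian manifold can be given a boundary at infinity
in different ways, according to which part of its geometry is required to
extend. A conformal compactification \cite{penrose} extends the angles, and a
projective compactification \cite{CG0} extends the unparametrised geodesics. On
an almost complex manifold there is also the $c$--projective compactification of
\v Cap and Gover \cite{CG}, which extends the $J$--planar curves. Its analogue
for $J^2=\mathrm{Id}$ was introduced by Dunajski, Gover and Waterhouse
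\cite{DGW}.

The main theorem of \cite{DGW} says that the Einstein metric which Dunajski and
Mettler \cite{DM} associate with a projective structure is
para--$c$--projectively compact, and describes the geometry of the boundary. The
proof there has two parts. One is a sufficient condition for compactness, taken
from \cite{CG} and adapted to the para--complex case. The other is a coordinate
verification of its hypotheses, which concern the asymptotics of the metric, the
Levi form and the Nijenhuis tensor. A second route, through a normal tractor
connection and the holonomy theory of \cite{CGH}, is sketched in \cite{DGW} but
not carried out. We know of no other proof.

Here we check the definition directly, and need neither the criterion of
\cite{CG} nor tractor calculus. The point is that a para--$c$--projective change
of connection is an ordinary projective change along each of the two
eigenbundles of $J$, and does nothing to mixed derivatives. In our case the
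mixed derivatives are Lie brackets, so they extend as soon as $J$ does. One
eigenbundle is tangent to flat affine spaces, which are compactified by central
projection. Along the other the connection has a single singular term, and the
logarithmic derivative of the defining function cancels it.

The theorem, the compactified spaces, the coordinates $Z_A$, and the formulae
for the asymptotic and boundary metrics are due to \cite{DGW}. The connection in
Lemma \ref{lem} is Libermann's \cite{Lieb}. \v Cap and Mettler \cite{CM} obtain
it from the Cartan connection on the bundle of Weyl structures, and expressing
mixed derivatives by brackets is standard in bi--Lagrangian geometry \cite{Hess}.
Central projection is the basic example of a projective compactification
\cite{CG0, DGW}, and the para--CR structure on the boundary is the one studied by
Takeuchi \cite{Tak}. Our contribution is the argument which puts these together.
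It relies on no result from the papers just cited.

Definitions are collected in \S\ref{sec_def}. In \S\ref{sec_metrics} we describe
the metrics, prove the main result (Theorem \ref{main}), and specialise the
formulae to surfaces and to the flat model.

\section{Para--$c$--projective compactifications}
\label{sec_def}

Let $(M,g,J)$ be almost para--Hermitian, so that $J^2=\mathrm{Id}$ and
$g(JX,JY)=-g(X,Y)$. Write $X=X_++X_-$ with $JX_\pm=\pm X_\pm$. The Nijenhuis
tensor of $J$ is
\[
\cN(X,Y)=4[X_+,Y_+]_-+4[X_-,Y_-]_+ .
\]
A connection preserving $J$ is \emph{minimal} if its torsion is $-\frac14\cN$.
(No other constant multiple of a non--zero $\cN$ can occur.) A metric connection
is determined by its torsion, so at most one minimal connection preserves both
$g$ and $J$. If it exists, it is called the \emph{Libermann connection} and
denoted by $\nabla^L$.

A \emph{defining function} for a hypersurface is a function $T$ which vanishes
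exactly on the hypersurface and has $dT\neq0$ there.

\begin{defi}[\cite{DGW}]
\label{def_comp}
A manifold with boundary $\ov M=M\cup\p M$ is a para--$c$--projective
compactification of $(M,g,J)$ if, for a defining function $T$ of $\p M$ and
$\Upsilon=dT/(2T)$, the connection
\[
\ov\nabla_XY=\nabla^L_XY+\Upsilon(X)Y+\Upsilon(JX)JY+\Upsilon(Y)X+\Upsilon(JY)JX
\]
extends smoothly to $\ov M$.
\end{defi}

If $X$ and $Y$ are eigenvector fields of $J$, the four added terms combine in
pairs, and
\begin{equation}
\label{change}
\ov\nabla_XY-\nabla^L_XY=
\begin{cases}
\dfrac{X(T)}{T}\,Y+\dfrac{Y(T)}{T}\,X&\text{if the eigenvalues are equal,}\\[8pt]
0&\text{if they are opposite.}
\end{cases}
\end{equation}
Any other defining function is $fT$ with $f$ smooth and nowhere zero, and using
it adds the smooth form $df/(2f)$ to $\Upsilon$. So once $J$ is known to extend,
the extension of $\ov\nabla$ may be checked locally, with any convenient $T$.

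A \emph{para--CR structure} on a contact distribution $\cD$ is an involution of
$\cD$ whose two eigenbundles are Legendrian. This is also called a Lagrangian
contact structure \cite{Tak}; as in \cite{DGW}, the eigenbundles are not required
to be integrable. A \emph{conformal structure} on $\cD$ is a metric on $\cD$
given locally up to a nowhere vanishing factor. We use the conventions
$\alpha\odot\beta=\frac12(\alpha\otimes\beta+\beta\otimes\alpha)$ and
$\alpha\wedge\beta=\frac12(\alpha\otimes\beta-\beta\otimes\alpha)$.

\section{The Einstein metrics of projective structures}
\label{sec_metrics}

Let $N$ be a manifold of dimension $n\geq2$ with a projective structure
$[\nabla]$, that is, a class of torsion--free connections having the same
unparametrised geodesics. Choose $\nabla$ in the class, with Christoffel symbols
$\Gamma^k_{ij}$ and projective Schouten tensor $\Rho_{ij}$. In canonical
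coordinates $(x^i,\xi_i)$ on $M=T^*N$ put
\[
F_{ij}=\Gamma^k_{ij}\xi_k-\xi_i\xi_j-\Rho_{ij},\qquad
\eta_j=d\xi_j-F_{ij}\,dx^i,\qquad i,j,k=1,\dots,n.
\]
The metric and two--form under study are
\begin{equation}
\label{metric}
g=\eta_j\odot dx^j,\qquad \Omega=\eta_j\wedge dx^j .
\end{equation}
They do not depend on the coordinates. It is known \cite{DM, DW, CM} that $g$ is
Einstein with non--zero scalar curvature, that $\Omega$ is closed, and that the
pair is unchanged under
$\Gamma^k_{ij}\to\Gamma^k_{ij}+\delta^k_i\phi_j+\delta^k_j\phi_i$,
$\xi\to\xi+\phi$ for any one--form $\phi$ on $N$. These facts explain the
interest of (\ref{metric}), but the proof below does not use them.

The frame dual to $(dx^i,\eta_j)$ is
\[
H_i=\frac{\p}{\p x^i}+F_{ij}\frac{\p}{\p\xi_j},\qquad V^j=\frac{\p}{\p\xi_j}.
\]
The endomorphism $J$ defined by $\Omega(X,Y)=g(JX,Y)$ equals $-1$ on
$\cH=\mathrm{span}(H_i)$ and $+1$ on the vertical bundle
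$\cV=\mathrm{span}(V^j)$.

\subsection{The Libermann connection}

\begin{lemma}
\label{lem}
Set $C^k_{ij}=\p F_{ij}/\p\xi_k=\Gamma^k_{ij}-\xi_i\delta^k_j-\xi_j\delta^k_i$.
The Libermann connection of (\ref{metric}) exists, and is given by
\begin{equation}
\label{lib}
\nabla^L_{H_i}H_j=C^k_{ij}H_k,\qquad
\nabla^L_{H_i}V^k=-C^k_{ij}V^j,\qquad
\nabla^L_{V^k}H_j=\nabla^L_{V^k}V^j=0 .
\end{equation}
\end{lemma}

\begin{proof}
The connection (\ref{lib}) preserves $\cH$, $\cV$ and the duality between the
frames $(H_j)$ and $(V^j)$, so it preserves $J$ and $g$. We have
$[V^j,V^k]=0$ and $[H_i,V^k]=-C^k_{ij}V^j$, so the torsion vanishes whenever one
argument is vertical, as does $\cN$. Since $C^k_{ij}=C^k_{ji}$, the torsion on
$(H_i,H_j)$ is $-[H_i,H_j]$. This bracket is vertical, so the torsion is
$-\frac14\cN$. By uniqueness, the formulae in different charts agree.
\end{proof}

\subsection{The hypersurface at infinity}
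\label{sec_inf}

Write $(\tau,\mu)$ for the elements of the bundle $\R\oplus T^*N$, and let $\PP$
and $\PP_+$ denote the bundles of lines and of rays. The map $\xi\mapsto[1,\xi]$
embeds $M$ as the open set $\{\tau\neq0\}$ in each of
\[
\ov M=\{\tau\geq0\}\subset\PP_+(\R\oplus T^*N),\qquad
\cM=\PP(\R\oplus T^*N).
\]
These are the two spaces used in \cite{DGW}, written in the splitting of the
co--tractor bundle given by $\nabla$. A change of $\nabla$ acts on them by the
diffeomorphism $[\tau,\mu]\mapsto[\tau,\mu+\tau\phi]$. Both are compact if $N$
is. The first is a manifold with boundary $\p M=\PP_+(T^*N)$, and any Riemannian
metric on $N$ gives it a global defining function $\tau/\sqrt{\tau^2+|\mu|^2}$.
The natural map $\ov M\to\cM$ is the identity on $M$, and makes $\p M$ a double
cover of the hypersurface $\PP(T^*N)\subset\cM$.

In \cite{DGW} the compactification is built from rays, while its boundary is
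written as $\PP(T^*N)$. We cover both readings by treating the two spaces
together, and let $\Sigma=\{\tau=0\}$ stand for either $\p M\subset\ov M$ or
$\PP(T^*N)\subset\cM$.

Given a point of $\Sigma$, choose the coordinates $x^i$ so that $\mu_n>0$ there,
and set
\begin{equation}
\label{chart}
T=\frac{\tau}{\mu_n},\quad Z_j=\frac{\mu_j}{\mu_n},
\qquad\text{so that}\qquad Z_n=1,\quad \xi_j=\frac{Z_j}{T}.
\end{equation}
Then $(x^i,T,Z_A)$, where $A,B=1,\dots,n-1$, is a chart around this point, and
$T$ is a defining function for $\Sigma$. The only difference between the two
spaces is that $T\geq0$ on $\ov M$, whereas $T$ takes both signs on $\cM$.

\subsection{The main theorem}

\begin{theo}
\label{main}
For every projective structure $(N,[\nabla])$, the manifold $\ov M$ is a
para--$c$--projective compactification of the Einstein almost para--K\"ahler
manifold $(M,g,\Omega)$ given by (\ref{metric}). More precisely, the following
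hold in $\ov M$ and in $\cM$.
\begin{enumerate}
\item The endomorphism $J$ extends smoothly over $\Sigma$, and so does the
connection $\ov\nabla$ determined by any local defining function.
\item The distribution $\cD=T\Sigma\cap J(T\Sigma)$ is the canonical contact
structure of $\Sigma$, and $J|_\cD$ is a para--CR structure.
\item With $T$ as in (\ref{chart}) and $\theta=dT\circ J$,
\begin{equation}
\label{asympt}
g=\frac{\theta^2-dT^2}{4T^2}+\frac hT ,
\end{equation}
where $h$ extends smoothly over $\Sigma$. The restrictions of these tensors $h$
to $\cD$ define a conformal structure of signature $(n-1,n-1)$ on $\cD$.
\end{enumerate}
\end{theo}

\begin{proof}
(1) The functions $Q_{ij}=\Gamma^k_{ij}Z_k-T\Rho_{ij}$ are smooth in the whole
chart (\ref{chart}), and $H_i(\xi_j)=T^{-1}Q_{ij}-\xi_i\xi_j$. From $T=1/\xi_n$
and $Z_j=T\xi_j$ we get
\begin{equation}
\label{key}
\frac{H_i(T)}{T}=\xi_i-Q_{in},\qquad H_i(Z_j)=Q_{ij}-Q_{in}Z_j .
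\end{equation}
Hence, with $E_0=\p/\p T$ and $E_A=\p/\p Z_A$,
\[
H_i=\frac{\p}{\p x^i}+(Z_i-TQ_{in})E_0+(Q_{iA}-Q_{in}Z_A)E_A .
\]
So $(H_i,E_a)$, where $a,b=0,\dots,n-1$, is a smooth frame in the whole chart.
In this frame $JH_i=-H_i$ and $JE_a=E_a$, so $J$ extends. We claim that
\begin{equation}
\label{nabla_bar}
\begin{aligned}
\ov\nabla_{H_i}H_j&=\Gamma^k_{ij}H_k-Q_{in}H_j-Q_{jn}H_i,
&\qquad \ov\nabla_{E_a}H_i&=0,\\
\ov\nabla_{H_i}E_a&=[H_i,E_a],
&\qquad \ov\nabla_{E_a}E_b&=0 .
\end{aligned}
\end{equation}
All the right hand sides are smooth at $T=0$, so the claim proves (1).

\emph{Horizontal derivatives.} By (\ref{change}), (\ref{lib}) and (\ref{key}),
\[
\ov\nabla_{H_i}H_j=\big(\Gamma^k_{ij}H_k-\xi_iH_j-\xi_jH_i\big)
+(\xi_i-Q_{in})H_j+(\xi_j-Q_{jn})H_i ,
\]
and the terms containing $\xi$ cancel.

\emph{Mixed derivatives.} Here $\ov\nabla=\nabla^L$ by (\ref{change}). As $E_a$
is vertical, (\ref{lib}) gives $\nabla^L_{E_a}H_i=0$. The torsion vanishes on
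$(H_i,E_a)$, so $\nabla^L_{H_i}E_a=[H_i,E_a]$.

\emph{Vertical derivatives.} We have $E_b=E_b(\xi_j)V^j$, so
$\nabla^L_{E_a}E_b=E_aE_b(\xi_j)V^j$. Both $T$ and $T\xi_j=Z_j$ are affine
functions of $(T,Z_A)$, and therefore
\[
0=\frac1T E_aE_b(T\xi_j)\,V^j
=\nabla^L_{E_a}E_b+\frac{E_a(T)}{T}E_b+\frac{E_b(T)}{T}E_a=\ov\nabla_{E_a}E_b .
\]

(2) The coframe dual to $(H_i,E_0,E_A)$ is $(dx^i,\zeta_0,\zeta_A)$, where
\[
\zeta_0=dT-\beta,\qquad \beta=(Z_i-TQ_{in})dx^i,\qquad
\zeta_A=dZ_A-(Q_{iA}-Q_{in}Z_A)dx^i .
\]
The endomorphism $J$ fixes the forms $\zeta_a$ and reverses the signs of the
$dx^i$. Thus $dT=\zeta_0+\beta$ and $\theta=\zeta_0-\beta=dT-2\beta$. The
pull--back of $\theta$ to $\Sigma$ is $-2\theta_0$, where
\[
\theta_0=Z_i\,dx^i=dx^n+Z_A\,dx^A
\]
is the canonical contact form. So the $J$--invariant distribution
$\cD=\ker dT\cap\ker\theta$ is the canonical contact distribution.

On $\cD$ we have $dx^n=-Z_Bdx^B$, which gives $\zeta_A=dZ_A-\Theta_{AB}dx^B$ with
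\begin{equation}
\label{Theta}
\Theta_{AB}=Q_{AB}-Q_{An}Z_B-Q_{Bn}Z_A+Q_{nn}Z_AZ_B .
\end{equation}
Here we have used that $Q_{ij}=\Gamma^k_{ij}Z_k$ is symmetric on $\Sigma$. The
forms $(dx^A,\zeta_A)$ are a coframe on $\cD$, and the symmetry of $\Theta_{AB}$
yields
\begin{equation}
\label{levi}
d\theta_0|_\cD=dZ_A\wedge dx^A=\zeta_A\wedge dx^A .
\end{equation}
The eigenbundles $\{dx^A=0\}$ and $\{\zeta_A=0\}$ of $J|_\cD$ are therefore
Legendrian.

(3) Composing $d\xi_j$, $dT$ and $dZ_A$ with the projection onto $\cV$ along
$\cH$ gives $\eta_j$, $\zeta_0$ and $\zeta_A$. Differentiating $\xi_j=Z_j/T$ we
thus find
\[
g=\frac1T\,\zeta_A\odot dx^A-\frac1{T^2}\,\zeta_0\odot Z_i\,dx^i .
\]
Now $Z_i\,dx^i=\beta+TQ_{in}dx^i$ and $\theta^2-dT^2=-4\,\zeta_0\odot\beta$. So
(\ref{asympt}) holds with the smooth tensor
\[
h=\zeta_A\odot dx^A-Q_{in}\,\zeta_0\odot dx^i .
\]
The form $\zeta_0=\frac12(dT+\theta)$ vanishes on $\cD$, so by (\ref{levi})
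\begin{equation}
\label{hD}
h|_\cD=(dZ_A-\Theta_{AB}dx^B)\odot dx^A=d\theta_0(J\,\cdot\,,\cdot)|_\cD .
\end{equation}
The middle expression has signature $(n-1,n-1)$. The last one is multiplied by
$f$ when the contact form $\theta_0$ is replaced by $f\theta_0$, so the metrics
from different charts define one conformal structure.
\end{proof}

The proof does not need $N$ to be orientable, and it uses no property of the
Schouten tensor. Apart from the words ``Einstein'' and ``almost para--K\"ahler'',
Theorem \ref{main} therefore remains true when $\Rho_{ij}$ is any smooth tensor
field on $N$. By (\ref{Theta}), the boundary structures do not depend on this
tensor.

\subsection{Projective surfaces}

For $n=2$ write $(x,y,Z)=(x^1,x^2,Z_1)$. Then $\theta_0=dy+Zdx$, and (\ref{hD})
becomes $h|_\cD=(dZ-\Theta\,dx)\odot dx$ with
\[
\Theta=\Gamma^2_{11}+(\Gamma^1_{11}-2\Gamma^2_{12})Z
+(\Gamma^2_{22}-2\Gamma^1_{12})Z^2+\Gamma^1_{22}Z^3 .
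\]
One null direction is tangent to the fibres of $\Sigma\to N$. The integral curves
of the other satisfy $y'=-Z$ and $Z'=\Theta$, where $'=d/dx$. Eliminating $Z$
gives the equation of the unparametrised geodesics of $[\nabla]$, in agreement
with \cite{DGW}.

\subsection{The flat model}

In an affine chart of $N=\R\PP^n$ take $\Gamma^k_{ij}=0$, so that $\Rho_{ij}=0$
and $Q_{ij}=0$. Replace the coordinate $T$ by $W=T-Z_ix^i$. The coordinate vector
fields of $(x^i,W,Z_A)$ are $H_i$, $E_0$ and $E_A+x^AE_0$, and by
(\ref{nabla_bar}) they are all parallel for $\ov\nabla$. Thus $\ov\nabla$ is the
standard flat connection on a product of two affine charts, one for the points
$x\in\R\PP^n$ and one for the hyperplanes $\{y:W+Z_iy^i=0\}$. The equation $T=0$
of the hypersurface at infinity says that the point lies on the hyperplane.

\end{document}
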